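\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thm2}{Theorem}[section]
\newtheorem{cor2}[thm2]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remarks}
\newtheorem{cons}[thm]{Construction}
\newtheorem{disc}[thm]{Discussion}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\JJ}{\langle\mathfrak{J}\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
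\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Mn}{\mathcal{M}_n(\mathbb{C})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On a Quantitative Form of Exactness for\\ Reduced Free Products of C$^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We will prove a finite-degree form of the exactness of reduced free products. If polynomials of degree at most $N$ in the factors of two free products have comparable norms and nearly equal expectations, then the norms of a fixed polynomial in the two free products differ by $O(N^{-2})$. This order is optimal. For free products amalgamated over arbitrary, possibly different, subalgebras, and for Toeplitz-Pimsner algebras, we will obtain the bound $O((\log N/N)^2)$ with explicit dependence on the polynomial.
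\end{abstract}

\section{Introduction}

The minimal tensor product with a C$^*$-algebra preserves all short exact sequences, or equivalently all strong limits, only when that algebra is exact (see \cite{BO} and \cite{Sk}). Skoufranis discovered that the reduced free product needs no such hypothesis. In the following statement, strong convergence of tuples means convergence of the norm and of the expectation of every $^*$-polynomial.

\begin{thm2}[Skoufranis; Theorem 2.1.3 and Section 3 of \cite{Sk}]
\label{known}
Consider unital C$^*$-algebras with distinguished states.
\begin{enumerate}
\item If $\fJ$ is an ideal of $\fA_1$ on which the state vanishes, then the kernel of $\fA_1\ast\fA_2\to(\fA_1/\fJ)\ast\fA_2$ is the ideal generated by $\fJ$. Here the free products are formed from faithful representations in which the states are vector states.
\item For states with faithful GNS representations, reduced free products preserve strong convergence.
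\end{enumerate}
\end{thm2}

The second statement has been strengthened several times. Pisier \cite{Pis} derived it from the Khintchine inequalities of Ricard and Xu \cite{RX}, with both factors varying, and extended it to amalgamation over a fixed subalgebra. Gao and Kunnawalkam Elayavalli \cite{GK} proved that strong convergence passes from C$^*$-correspondences to their Toeplitz-Pimsner algebras, and deduced the amalgamated case with a varying subalgebra. Most recently Hayes \cite{Hay} used \cite{RX} to prove that the reduced free product is jointly uniformly continuous for strong convergence. He remarks that it is unclear whether Toeplitz methods can give uniformity.

In this paper we ask how accurately the norm in a free product is determined by information of degree at most $N$ about the factors. Suppose that $x$ and $y$ are tuples in two free products and that
\[
\|q(x)\|\le K\|q(y)\|+e^{-N}|q|
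\]
for every expression $q$ of degree at most $N$ that lives in a single factor. Here $q$ may involve expectations and $|q|$ is the $\ell_1$-norm of its coefficients. For every polynomial $P$ of degree $d$ with coefficients in $\Mn$ we will prove that
\[
\|P(x)\|-\|P(y)\|\le
\begin{cases}
C\,|P|\left(\dfrac{d\log(2nKN)}{N}\right)^2&\text{with arbitrary amalgamation,}\\[2ex]
C_P\left(\dfrac{\log(2K)}{N}\right)^2&\text{for free products with respect to states,}
\end{cases}
\]
where $C$ is an absolute constant and $C_P$ depends only on $P$. As a function of $N$ and $K$, the second bound has the optimal order for $1\le K\le e^N$ and the first has the optimal order for $N\le K\le e^N$. To our knowledge these orders have not been determined before.

In Section 2 we will prove the first bound (Theorem \ref{main}). It holds modulo ideals of the factors, so letting $N\to\infty$ gives the first statement of Theorem \ref{known} together with its amalgamated version. The inequalities of \cite{RX}, when applied in degree $N$, involve matrices over the factors whose size can be exponential in $N$. We will avoid these matrices by an inequality of Haagerup type for the Chebyshev polynomials of one element (Proposition \ref{haagerup}).

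In Section 3 we will deduce that amalgamated free products are uniformly continuous, even when the amalgam varies, and we will compare spectra. It will also be shown that the first bound holds for Toeplitz-Pimsner algebras, which makes the main theorem of \cite{GK} uniform and quantitative.

In Section 4 we will prove the second bound by a different method (Theorem \ref{scalar}) and give the matching lower bound (Theorem \ref{sharp}). An error of order $N^{-2}$ occurs even when the factors are the same commutative C$^*$-algebras and the states are faithful with the same first $N$ moments.

\section{Short Sequences at Finite Degree}

\subsection{Notation and a Construction}

Since quotients are to be considered, the conditional expectations cannot be assumed to have faithful GNS representations. We first describe the polynomials to be compared and the free product that is suitable in this generality.

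\begin{nota}
Fix a finite set $I$ and disjoint finite sets of letters $S_i$ for $i\in I$, each with an involution $s\mapsto s^*$. A \emph{polynomial of size $n$} is a finite sum $P=\sum_w c_w\otimes w$, where $w$ runs over the words in $S=\bigcup_iS_i$ and $c_w\in\Mn$. Let $|P|:=\sum_w\|c_w\|$.

A \emph{system} $x$ consists of unital C$^*$-algebras $\fA_i$ with a common unital C$^*$-subalgebra $\fD$, conditional expectations $E_i:\fA_i\to\fD$, and contractions $x_s\in\fA_i$ for $s\in S_i$ such that $x_{s^*}=x_s^*$. The $x_s$ need not generate the algebras. The system is \emph{scalar} if $\fD=\bC$.

We define \emph{$i$-local monomials} recursively. Such a monomial is a finite, possibly empty, formal product. Each factor is either a letter of $S_i$ or a symbol $E(m)$, where $m$ is a $j$-local monomial for some $j\in I$ with at least one letter among its factors. If no factor of $m$ is a letter, $E(m)$ will mean $m$. The degree is the total number of letters, so there are finitely many local monomials of each degree. An \emph{$i$-local polynomial} $q$ is a complex linear combination of $i$-local monomials, and $|q|$ is the sum of the moduli of its coefficients. Reading $E(m)$ as $E_j(m(x))$ gives an element $q(x)\in\fA_i$ with $\|q(x)\|\le|q|$.
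\end{nota}

\begin{cons}
\label{construction}
Let $x$ be a system. For $a\in\fA_i$ let $a^0:=a-E_i(a)$ and let $\hat a$ be the class of $a$ in the Hilbert $\fD$-module $\cH_i:=L^2(\fA_i,E_i)=\fD\oplus\cH_i^0$. With tensor products over $\fD$, let
\[
\cF:=\fD\oplus\bigoplus_{l\ge1}\ \bigoplus_{i_1\ne i_2,\ldots,i_{l-1}\ne i_l}\cH^0_{i_1}\otimes\cdots\otimes\cH^0_{i_l}.
\]
Let $\cG_i$ be the sum of the summands with $i_l=i$ and define
\[
\cF_j:=\fD\oplus\bigoplus_{i\ne j}\cG_i,\qquad \cX_j:=\cF_j\otimes_\fD\fA_j,\qquad \cX:=\bigoplus_{j\in I}\cX_j.
\]
Thus $\cX$ is a Hilbert module over $\fC:=\bigoplus_j\fA_j$. We say that $\cH^0_{i_1}\otimes\cdots\otimes\cH^0_{i_l}\otimes\fA_j$ has \emph{length} $l$ and \emph{type} $i_1$, and that $\fA_j\subseteq\cX_j$ has length $0$ and type $j$. Let $1_j\in\cX_j$ be the unit of $\fA_j$ and let $\one:=(1_j)_j$.

The algebra $\fA_i$ acts on $\cX$ in the usual way. It acts by left multiplication on the summand $\fA_i$, and
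\begin{equation}
\label{action}
a\zeta=E_i(a)\zeta+\widehat{a^0}\otimes\zeta,\qquad a(\hat b\otimes\zeta)=(ab)\zeta
\end{equation}
whenever $a\in\fA_i$, $b\in\ker E_i$, and the type of $\zeta$ is not $i$. Let $\fA_{\rm alg}$ be the $^*$-algebra of adjointable operators generated by these actions. Its closure $\fA\subseteq\cL(\cX)$ is the \emph{free product} of the system; this is the vertex-reduced free product of \cite{FG}. The norm $\|P(x)\|$ is always computed in $\Mn\otimes\fA$.

We will use the canonical unitary
\begin{equation}
\label{induce}
\cX_i\otimes_{\fA_i}\cH_i=\cF_i\otimes_\fD(\fD\oplus\cH_i^0)\simeq\cF_i\oplus\cG_i=\cF,
\end{equation}
which carries the action of each factor to its standard action on $\cF$.
\end{cons}

\begin{rem}
\label{concrete}
If each $\fA_i$ acts faithfully on $\cH_i$, then \eqref{induce} shows that $\fA$ is the usual reduced amalgamated free product.

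Suppose instead that the system is scalar and that each $\fA_i$ acts faithfully and unitally on a Hilbert space $\cK_i$ in which a unit vector $\xi_i$ implements the state. Write $\cK_i=\cH_i\oplus\cH_i^\perp$. By cutting each tensor after its first factor that lies in some $\cH_j^\perp$, we see that the representation on $\ast_i(\cK_i,\xi_i)$ is the direct sum of $\cF$ and non-zero multiples of the $\cX_j\otimes_{\fA_j}\cH_j^\perp$. Moreover $\cL(\cX_j)$ acts faithfully on $\cX_j\otimes_{\fA_j}\cK_j\simeq\cF\oplus(\cX_j\otimes_{\fA_j}\cH_j^\perp)$. Hence the C$^*$-algebra generated on $\ast_i(\cK_i,\xi_i)$, which is the free product used in \cite{Sk}, is canonically isomorphic to $\fA$.
\end{rem}

\begin{defn}
Proper closed ideals $\fJ_i\subseteq\fA_i$ are \emph{compatible} if $E_i(\fJ_i)\subseteq\fJ_j$ for all $i,j\in I$. In this case $\fJ_\fD:=\fJ_i\cap\fD=E_i(\fJ_i)$ does not depend on $i$. We write $\JJ$ for the closed ideal of $\fA$, or of $\Mn\otimes\fA$, generated by the $\fJ_i$.

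Let $y$ be a second system with the same letters, whose algebras and amalgam may be unrelated to those of $x$. For $N\in\mathbb N$, $K\ge1$, and $\delta\ge0$, we say that $x$ is \emph{$(N,K,\delta)$-dominated by $y$ modulo $(\fJ_i)$} if
\[
\|q(x)+\fJ_i\|\le K\|q(y)\|+\delta|q|
\]
for all $i\in I$ and all $i$-local polynomials $q$ of degree at most $N$. When no ideals are mentioned, they are zero.
\end{defn}

The following is the main result of this section. None of its constants depends on the number of factors or letters.

\begin{thm}
\label{main}
Let $x$ be $(N,K,\delta)$-dominated by $y$ modulo compatible ideals $(\fJ_i)$. Let $P$ be a polynomial of size $n$ and degree at most $d$, where $d\ge1$.
\begin{enumerate}
\item Suppose that $P=P^*$, $\|P(y)\|\le1$, and $\kappa\ge\max\{1,|P|\}$. If $N\ge6d$ and $\delta\le(12\kappa)^{-N}$, then
\[
\|P(x)+\JJ\|\le\cosh\left(\frac{4d}{N}\log\left(n\kappa KN^4\right)\right).
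\]
\item There is an absolute constant $C$ such that, for arbitrary $P$ and $\delta\le e^{-N}$,
\[
\|P(x)+\JJ\|\le\|P(y)\|+C\,|P|\left(\frac{d\log(2nKN)}{N}\right)^2.
\]
\end{enumerate}
\end{thm}

The proof has three parts. In Section 2.2 we will recover an element of $\fA_{\rm alg}$ from a finite-rank operator by means of a shift. In Section 2.3 we will show that this procedure respects the ideals. In Section 2.4 we will apply it to the Chebyshev polynomials of $P(x)$, for which the rank grows only linearly.

\subsection{A Shift and a Derivation}

Let $Q_l$ be the projection of $\cX$ onto the tensors of length $l$. A vector \emph{has length at most $L$} if it is fixed by $Q_0+\cdots+Q_L$. We write $\theta_{\zeta,\zeta'}$ for the operator $\eta\mapsto\zeta\langle\zeta',\eta\rangle$.

\begin{cons}
Let $\cE:=\bigoplus_{i\ne j}\cH_i\otimes_\fD\fA_j$. This is a C$^*$-correspondence over $\fC$, which acts on the $(i,j)$ summand through $\fA_i$ on the left and through $\fA_j$ on the right. By \eqref{induce}, the $(i,j)$ summand of $\cX\otimes_\fC\cE$ is $\cF\otimes_\fD\fA_j$. On the other hand,
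\[
\cX_j=\fA_j\oplus\bigoplus_{i\ne j}\cG_i\otimes_\fD\fA_j.
\]
Let $v:\cX\to\cX\otimes_\fC\cE$ be zero on each $\fA_j$ and let it include $\cG_i\otimes_\fD\fA_j$ into the $(i,j)$ summand. Explicitly,
\[
v(h_1\otimes\cdots\otimes h_{l+1}\otimes a)=(h_1\otimes\cdots\otimes h_l\otimes1_i)\otimes(h_{l+1}\otimes a)
\]
when $h_{l+1}\in\cH_i^0$. Then $v$ is an adjointable partial isometry and
\begin{equation}
\label{shift}
v^*v=1-Q_0,\qquad vQ_{l+1}=(Q_l\otimes1)v.
\end{equation}
For $Z\in\cL(\cX)$ define
\[
\Phi(Z):=v^*(Z\otimes1)v,\qquad\partial(Z):=vZ-(Z\otimes1)v.
\]
The map $\Phi$ is contractive and $\partial(ZZ')=\partial(Z)Z'+(Z\otimes1)\partial(Z')$.

Finally let $\varepsilon_i\in\cE$ be the vector whose $(i,j)$ component is $\hat1\otimes1$ for each $j\ne i$ and whose other components vanish. Then $\|\varepsilon_i\|\le1$. Let $t_i:=\theta_{\one\otimes\varepsilon_i,\one}:\cX\to\cX\otimes_\fC\cE$.
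\end{cons}

\begin{lem}
\label{derivation}
If $a\in\fA_i$ then $\partial(a)=(a\otimes1)t_i-t_ia$.
\end{lem}
\begin{proof}
We must show that $v+t_i$ intertwines the actions of $\fA_i$. Fix $k\ne j$ and consider the component of $v+t_i$ that maps $\cX_j$ to the $(k,j)$ summand $\cF\otimes_\fD\fA_j$. If $k\ne i$, this component is the identity on $\cG_k\otimes_\fD\fA_j$ and is zero on the complement. If $k=i$, it is the identity on $(\fD\oplus\cG_i)\otimes_\fD\fA_j$ and is zero on the complement. In both cases \eqref{action} shows that the submodule in question reduces $\fA_i$ in $\cX_j$ and in $\cF\otimes_\fD\fA_j$, and that the two actions agree on it.
\end{proof}

\begin{lem}
\label{reconstruct}
If $\zeta,\zeta'\in\cX$ have length at most $L$, then
\[
\Gamma(\zeta,\zeta'):=\sum_{l\ge0}\Phi^l(\theta_{\zeta,\zeta'})
\]
converges pointwise to an element of $\cL(\cX)$ of norm at most $(L+1)\|\zeta\|\|\zeta'\|$. Moreover, if $Z,A_r,B_r\in\fA_{\rm alg}$ and $\partial(Z)$ is the finite sum $\sum_r(A_r\otimes1)t_{i_r}B_r$, then
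\[
Z=\Gamma(\one,Z^*\one)+\sum_r\Gamma\left(v^*(A_r\one\otimes\varepsilon_{i_r}),B_r^*\one\right).
\]
\end{lem}
\begin{proof}
By \eqref{shift}, $\Phi^l(\theta_{\zeta,\zeta'})$ is supported on both sides by $Q_l+\cdots+Q_{l+L}$. Its norm is at most $\|\zeta\|\|\zeta'\|$. The terms with $l$ in one residue class modulo $L+1$ therefore form a block diagonal operator of norm at most $\|\zeta\|\|\zeta'\|$. This proves the first claim.

Since $v^*v=1-Q_0$ and $Q_0=\theta_{\one,\one}$,
\[
Z-\Phi(Z)=Q_0Z+v^*\partial(Z)=\theta_{\one,Z^*\one}+\sum_r\theta_{v^*(A_r\one\otimes\varepsilon_{i_r}),\,B_r^*\one}.
\]
All of the vectors here have finite length. Apply $\Phi^l$ and sum over $0\le l<k$. The left side becomes $Z-\Phi^k(Z)$, and $\Phi^k(Z)$ vanishes on tensors of length less than $k$. The second claim follows on letting $k\to\infty$.
\end{proof}

\subsection{Estimates Modulo the Ideal}

The operators $\Gamma(\zeta,\zeta')$ need not belong to $\fA$, so we will measure their distance to a right ideal of $\cL(\cX)$.

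\begin{disc}
\label{idealdisc}
Let $\cR$ be the closed span of $\JJ\cL(\cX)$. It is a closed right ideal of $\cL(\cX)$, it contains $\JJ$, and $\fA\cR\subseteq\cR$. If $(u_\alpha)$ is an approximate identity of positive contractions for $\JJ$, then $(1-u_\alpha)T\to0$ for every $T\in\cR$. Hence
\[
\dist(Z,\cR)=\|Z+\JJ\|\qquad\text{for all }Z\in\fA.
\]

Let $\fJ:=\bigoplus_j\fJ_j\subseteq\fC$. For $\zeta$ in a Hilbert $\fC$-module let
\[
\|\zeta\|_\fJ:=\|\langle\zeta,\zeta\rangle+\fJ\|^{1/2}=\lim_\alpha\|\zeta(1-c_\alpha)\|,
\]
where $(c_\alpha)$ is an approximate identity of positive contractions for $\fJ$. Adjointable contractions do not increase this seminorm. By compatibility, the contractive map $c\mapsto\langle\varepsilon_i,c\varepsilon_i\rangle$ sends $\fJ$ into $\fJ$. Therefore
\begin{equation}
\label{contract}
\|v^*(\zeta\otimes\varepsilon_i)\|_\fJ\le\|\zeta\|_\fJ\qquad\text{for all }\zeta\in\cX.
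\end{equation}
\end{disc}

\begin{lem}
\label{ideal}
If $\zeta,\zeta'\in\cX$ have length at most $L$, then $\dist(\Gamma(\zeta,\zeta'),\cR)\le(L+1)\|\zeta\|_\fJ\|\zeta'\|_\fJ$.
\end{lem}
\begin{proof}
Since
\[
\Gamma(\zeta,\zeta')-\Gamma(\zeta(1-c_\alpha),\zeta'(1-c_\alpha))=\Gamma(\zeta(2c_\alpha-c_\alpha^2),\zeta'),
\]
it suffices by Lemma \ref{reconstruct} to show that $\Gamma(\zeta c,\zeta')\in\cR$ for all $c\in\fJ$. By sesquilinearity and continuity we may assume that $\zeta$ and $\zeta'$ are elementary tensors in the same $\cX_j$ and that
\[
\theta_{\zeta c,\zeta'}=\theta_{ub1_j,\,u'1_j}.
\]
Here $b\in\fJ_j$, and each of $u$ and $u'$ is either $1$ or an alternating product of centred elements whose last factor has an index other than $j$.

Let $p_j$ be the projection onto the tensors of type $j$ and let $T_l:=up_jQ_lbQ_lp_j(u')^*$, so that $T_0=\theta_{\zeta c,\zeta'}$. By \eqref{action}, $up_j$ places the tensor corresponding to $u$ in front of a tensor of type $j$. Thus $T_l$ contracts an initial segment against $u'$ so as to leave a tensor of type $j$ and length $l$, applies $b$ to the first remaining factor (followed by the projection onto $\cH_j^0$ if $l\ge1$), and then places $u$ in front.

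We claim that $\Phi(T_l)=T_{l+1}$. For $l\ge1$ this holds because $T_l$ does not act on the final factor of a tensor, while $v$ only detaches the last two factors and $v^*$ reattaches them. For $l=0$, the operator $T_0\otimes1$ applies $b$ to the detached factor in $\cH_j^0$, and $v^*$ projects the result onto $\cH_j^0$, as required.

Since $p_jbp_j$ preserves length, summing over $l$ gives
\[
\Gamma(\zeta c,\zeta')=up_jbp_j(u')^*.
\]
It remains to see that $p_jb\in\cR$. If $T:=(1-p_j)b$, then \eqref{action} gives $TT^*=E_j(bb^*)(1-p_j)\in\cR$. A closed right ideal that contains $TT^*$ contains $T$. Hence $p_jb=b-T\in\cR$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $U_k$ be the Chebyshev polynomials of the second kind, so that $U_0=1$, $U_1(t)=2t$, and $U_{k+1}(t)=2tU_k(t)-U_{k-1}(t)$. Recall that $|U_k(t)|\le k+1$ on $[-1,1]$ and that $|U_k(\pm\cosh\tau)|\ge e^{k\tau}$ for $\tau\ge0$.

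Tensoring $\fD$, the $\fA_i$, and the $\fJ_i$ with $\Mn$ has the same effect on $\cX$, $\fA$, and $\JJ$. We use the preceding lemmas in this amplified form. A scalar matrix $c$ then commutes with each $x_s$ and satisfies $\partial(c)=0$ and $c\one=\one c$.

\begin{prop}
\label{haagerup}
Let $P=P^*$ have degree at most $d$, where $d\ge1$. Let $a:=P(x)$, let $M\ge1$, and let
\[
\beta:=\max\left\{\|U_k(a)w(x)\one\|_\fJ\,\mid\,0\le k\le M,\ w\text{ a word of degree at most }d\right\}.
\]
Then $\|U_M(a)+\JJ\|\le(dM+2)\left(\beta+4dM|P|\beta^2\right)$.
\end{prop}
\begin{proof}
By Lemma \ref{derivation} and the Leibniz rule, if $w$ is a word of degree at most $d$, then $\partial(w(x))$ is a signed sum of at most $2d$ operators $(w'(x)\otimes1)t_iw''(x)$, where $w'$ and $w''$ are words of degree at most $d$. The recurrence for $U_k$ and induction give
\[
\partial(U_M(a))=2\sum_{k=0}^{M-1}(U_{M-1-k}(a)\otimes1)\,\partial(a)\,U_k(a).
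\]
Thus $\partial(U_M(a))$ is a sum of operators $(A\otimes1)t_iB$ with
\[
A=\pm2U_{M-1-k}(a)w'(x)c_w,\qquad B=w''(x)U_k(a),
\]
and each coefficient $c_w$ of $P$ contributes at most $2dM$ of them. Here $\|A\one\|_\fJ\le2\|c_w\|\beta$ and $\|B^*\one\|_\fJ\le\beta$, and both vectors have length at most $dM$.

Apply Lemma \ref{reconstruct} to $Z=U_M(a)$. Every vector in the resulting formula has length at most $dM+1$. The result now follows from Lemma \ref{ideal} and Discussion \ref{idealdisc}.
\end{proof}

The next lemma shows that $\beta$ is computed by local polynomials.

\begin{lem}
\label{moments}
For every word $w$ of degree $k$ and every $j\in I$ there is a $j$-local polynomial $q$ of degree at most $k$ with $|q|\le4^k$ such that $\langle1_j,w(x)1_j\rangle=q(x)$ for every system $x$.
\end{lem}
\begin{proof}
We claim that $w(x)1_j$ is a signed sum of at most $4^k$ alternating tensors $\widehat{m_1^0}\otimes\cdots\otimes\widehat{m_l^0}\otimes m$, where $m_1,\ldots,m_l,m$ are the values at $x$ of local monomials of total degree $k$ that do not depend on $x$. Consider the action of a letter $s\in S_i$ on one such tensor. If the type is not $i$, then \eqref{action} gives two terms. If the type is $i$ and the length is $0$, we get the single term $x_sm$. Otherwise the tensor is $\widehat{m_1^0}\otimes\zeta$ and its image is $(x_sm_1)\zeta-(x_sE_i(m_1))\zeta$, which gives four terms by \eqref{action}. In each case a coefficient from $\fD$ is absorbed into the first monomial on its right. The claim follows by induction, and $q$ is the sum of the terms of length $0$.
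\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the first statement let $M:=\lfloor N/(2d)\rfloor-1$. As $N\ge6d$, we have $M\ge N/(4d)$. The recurrence gives $|U_k(P)|\le(3\kappa)^k$. Thus, if $k\le M$ and $w$ has degree at most $d$, the polynomial $R:=w^*U_k(P)^2w$ has degree at most $2d(M+1)\le N$ and satisfies
\[
|R|\le(3\kappa)^N,\qquad\|R(y)\|\le(M+1)^2.
\]
By Lemma \ref{moments}, each diagonal entry of the positive matrix $\langle1_j,R(x)1_j\rangle\in\Mn\otimes\fA_j$ has the form $q(x)$, where $q$ is $j$-local of degree at most $N$, $|q|\le(12\kappa)^N$, and $\|q(y)\|\le(M+1)^2$. The norm of a positive operator matrix is at most the sum of the norms of its diagonal entries. Hence domination gives
\[
\beta^2\le n\left(K(M+1)^2+1\right)\le\tfrac12nKN^2.
\]
Since $dM+2\le N$ and $1+4dM\kappa\le2N\kappa$, Proposition \ref{haagerup} yields
\[
\|U_M(P(x))+\JJ\|\le n\kappa KN^4.
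\]
There is nothing to prove if $\|P(x)+\JJ\|\le1$. Otherwise write $\|P(x)+\JJ\|=\cosh\tau$ with $\tau>0$. The functional calculus gives $e^{M\tau}\le n\kappa KN^4$, which proves the first statement.

For the second statement suppose first that $P=P^*\ne0$, and let $\epsilon:=d\log(2nKN)/N$. We will show that $C=12800$ suffices in this case. As $\|P(x)\|\le|P|$, we may assume that $\epsilon\le1/80$. Then $N':=\lfloor N/4\rfloor$ satisfies $N'\ge6d$, $N'\ge N/5$, and $e^{-N}\le24^{-N'}$. Apply the first statement, with $N'$ in place of $N$ and with $\kappa=2$, to the polynomials
\[
P_\pm:=\frac{|P|\pm P}{|P|+\|P(y)\|}.
\]
We obtain $\|P_\pm(x)+\JJ\|\le\cosh(80\epsilon)\le1+6400\epsilon^2$. Hence $\pm P(x)\le\|P(y)\|+12800|P|\epsilon^2$ modulo $\JJ$. A general $P$ is replaced by $\left[\begin{smallmatrix}0&P\\P^*&0\end{smallmatrix}\right]$, which has the same norms and at most doubles $n$ and $|P|$.
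\end{proof}

The limiting case $N\to\infty$ is the exactness theorem. By Remarks \ref{concrete} it contains the first statement of Theorem \ref{known}.

\begin{cor}
\label{exact}
Let $(\fJ_i)$ be compatible ideals and let $\fB$ be the free product of the algebras $\fA_i/\fJ_i$ over $\fD/\fJ_\fD$. Then the quotient maps induce an exact sequence $0\to\JJ\to\fA\to\fB\to0$.
\end{cor}
\begin{proof}
Each element of $\fA_{\rm alg}$ has the form $P(x)$ for a suitable choice of letters and contractions. Let $y$ be the image of $x$ in the quotients. Then $\|q(y)\|=\|q(x)+\fJ_i\|\le\|q(x)\|$ for all $i$-local $q$. Two applications of Theorem \ref{main} with $N\to\infty$ give
\[
\|P(x)+\JJ\|\le\|P(y)\|\le\|P(x)\|.
\]
The second inequality provides a surjective $^*$-homomorphism $\fA\to\fB$, which clearly vanishes on $\JJ$. The first shows that the induced map on $\fA/\JJ$ is isometric.
\end{proof}

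\section{Limits of Free Products and of Toeplitz-Pimsner Algebras}

We now turn to the second statement of Theorem \ref{known}, which follows from the same inequality when the ideals are zero.

\begin{cor2}
\label{limits}
Let $x^{(k)}$ and $y^{(k)}$ be sequences of systems such that $\|q(x^{(k)})\|-\|q(y^{(k)})\|\to0$ for every local polynomial $q$. Then $\|P(x^{(k)})\|-\|P(y^{(k)})\|\to0$ for every polynomial $P$.
\end{cor2}
\begin{proof}
Fix $N$. The $i$-local polynomials of degree at most $N$ form a finite-dimensional space on which all the seminorms involved are bounded by $|\cdot|$. The convergence is therefore uniform on its unit ball. Hence, for large $k$, each of $x^{(k)}$ and $y^{(k)}$ is $(N,1,e^{-N})$-dominated by the other. Apply Theorem \ref{main} and let $N\to\infty$.
\end{proof}

The case where $y^{(k)}$ is constant is the norm convergence proved in Section 3 of \cite{Sk}, Theorem 7.1 of \cite{Pis}, and Corollary 1.2 of \cite{GK}. Theorem \ref{main} also controls the whole spectrum.

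\begin{cor2}
Let $x$ be $(N,K,e^{-N})$-dominated by $y$ and let $P=P^*$ have size $n$ and degree at most $d$, where $d\ge1$. Then every point of the spectrum of $P(x)$ lies within $C'|P|d\log(2nKN)/N$ of the spectrum of $P(y)$, where $C'$ is an absolute constant.
\end{cor2}
\begin{proof}
Let $t$ be in the spectrum of $P(x)$ and let $\rho$ be its distance to the spectrum of $P(y)$. The polynomial $R:=4|P|^2-(P-t)^2$ has degree at most $2d$ and satisfies $|R|\le8|P|^2$, $\|R(x)\|=4|P|^2$, and $\|R(y)\|=4|P|^2-\rho^2$. Apply Theorem \ref{main} to $R$.
\end{proof}

The same argument applies to the algebras of \cite{Pim}. A \emph{Toeplitz system} $x$ consists of a unital C$^*$-algebra $\fC$, a C$^*$-correspondence $\cE$ over $\fC$ with unital left action, finitely many contractions $x_s\in\fC$ with $x_{s^*}=x_s^*$, and finitely many vectors $\xi_r\in\cE$ of norm at most one. A polynomial in the letters $s,\ell_r,\ell_r^*$ is evaluated on the Fock module $\bigoplus_{l\ge0}\cE^{\otimes l}$ by sending $\ell_r$ to the creation operator of $\xi_r$. A local monomial is now a product of letters $s$ and symbols $\langle\xi_r,m\xi_{r'}\rangle$, where $m$ is a local monomial and the symbol has degree $\deg m+2$. Local polynomials take values in $\fC$, and domination is defined as before.

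\begin{thm2}
\label{toeplitz}
Both statements of Theorem \ref{main}, with zero ideals, hold for Toeplitz systems.
\end{thm2}
\begin{proof}
Let $\cX$ be the Fock module, graded by length, and let $\one$ be the unit of $\fC\subseteq\cX$. Let $v:\cX\to\cX\otimes_\fC\cE$ be zero on $\fC$ and the natural identification on $\cE^{\otimes(l+1)}=\cE^{\otimes l}\otimes\cE$. Then \eqref{shift} holds, and evaluation on elementary tensors gives
\[
\partial(x_s)=0,\qquad\partial(\ell_r^*)=0,\qquad\partial(\ell_r)=\theta_{\one\otimes\xi_r,\one}.
\]
These formulae replace Lemma \ref{derivation}. The proofs of Lemma \ref{reconstruct} and Proposition \ref{haagerup} then apply with the $\xi_r$ in place of the $\varepsilon_i$, and Lemma \ref{ideal} reduces to the norm estimate in Lemma \ref{reconstruct}.

The relations $\ell_r^*c\ell_{r'}=\langle\xi_r,c\xi_{r'}\rangle$ and $\ell_r^*c\one=0$ for $c\in\fC$ show that, for each word $w$, the element $\langle\one,w(x)\one\rangle$ is either always zero or is the value of a fixed local monomial of the same degree. This replaces Lemma \ref{moments}. The proof of Theorem \ref{main} uses nothing else.
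\end{proof}

Consequently Corollary \ref{limits} holds for Toeplitz systems. For unital coefficient algebras, the case of a constant sequence $y^{(k)}$ gives Theorem 1.1 of \cite{GK}.

\section{The Optimal Rate for States}

\subsection{Removing the Logarithm}

In this section we will remove the factor $\log N$ from Theorem \ref{main} in the setting of Theorem \ref{known}. Only ordinary polynomials are needed in the hypotheses.

\begin{thm}
\label{scalar}
For every polynomial $P$ there is a constant $C_P$ with the following property. Let $x$ and $y$ be scalar systems in $(\fA_i,\varphi_i)$ and $(\fB_i,\psi_i)$ respectively, let $N\in\mathbb N$, and let $K\ge1$. Suppose for every $i\in I$ that
\begin{enumerate}
\item $\|q(x)\|\le K\|q(y)\|+e^{-N}|q|$ for all $q\in\bC\langle S_i\rangle$ of degree at most $N$, and
\item $|\varphi_i(w(x))-\psi_i(w(y))|\le2e^{-N}$ for all words $w$ in $S_i$ of degree at most $N$.
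\end{enumerate}
Then
\[
\|P(x)\|\le\|P(y)\|+C_P\left(\frac{\log(2K)}{N}\right)^2.
\]
\end{thm}

Both assumptions hold if $x$ is $(N,K,e^{-N})$-dominated by $y$; for the second, take $q=E(w)-\psi_i(w(y))1$. By Corollary \ref{exact}, the theorem also holds modulo compatible ideals.

As before we may assume that $P=P^*$, and we discard the letters that do not occur in $P$. Let $P$ have size $n$ and degree at most $d$, where $d\ge1$. For the rest of this section $C$ denotes a constant that depends only on $P$ and may change from line to line. Since $\|P(x)\|\le|P|$, we may assume that $N/\log(2K)$ exceeds any given constant of this kind.

Let $y\oplus x$ be the scalar system with algebras $\fB_i\oplus\fA_i$, elements $y_s\oplus x_s$, and states $b\oplus a\mapsto\psi_i(b)$. We will compare $x$ with $y\oplus x$ by the second assumption, and $y\oplus x$ with $y$ by the first. Represent $\fA_i$ and $\fB_i$ faithfully and unitally on Hilbert spaces $\cK_i$ and $\cK_i'$ with unit vectors $\xi_i$ and $\eta_i$ that implement the states.

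\begin{lem}
\label{dilate}
For each $i\in I$ there is an isometry $W_i:\cK_i\to\cK_i'\oplus\cK_i$ such that $W_i\xi_i=\eta_i\oplus0$ and
\[
\|W_i^*(w(y)\oplus w(x))W_i-w(x)\|\le CN^{-2}
\]
for all words $w$ in $S_i$ of degree at most $d$.
\end{lem}
\begin{proof}
We omit the index $i$ on vectors and spaces. Let $r:=\max\{1,\#S_i\}$ and $\sigma:=1/(2r)$. On the Hilbert space with an orthonormal basis $(e_u)$ indexed by all words in $S_i$, define
\[
R_xe_u:=\sigma^{\deg u}u(x)\xi,\qquad R_ye_u:=\sigma^{\deg u}u(y)\eta.
\]
The squared Hilbert-Schmidt norm of each operator is at most $\sum_k4^{-k}=4/3$. Let $w$ have degree at most $d$ and let $a:=w(x)$. By the second assumption, the squared Hilbert-Schmidt norm of $R_x^*aR_x-R_y^*w(y)R_y$ is at most $8e^{-2N}+4\sum_{k>N-d}(k+1)4^{-k}$. Hence
\begin{equation}
\label{gram}
\|R_x^*aR_x-R_y^*w(y)R_y\|\le Ce^{-N/2}.
\end{equation}

Let
\[
\varrho:=R_xR_x^*=\sum_u\sigma^{2\deg u}\theta_{u(x)\xi,u(x)\xi},\qquad h:=\varrho+e^{-N}1,\qquad L:=\log h.
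\]
The series shows that $\theta_{\xi,\xi}\le\varrho$ and $a\varrho a^*\le\sigma^{-2d}\varrho$. Thus $aha^*\le\sigma^{-2d}h$, and likewise $a^*ha\le\sigma^{-2d}h$. It follows that the entire function $z\mapsto h^zah^{-z}$ is bounded by $\sigma^{-d}$ on the lines $\operatorname{Re}z=\pm\frac12$, and hence between them by the three lines theorem. Cauchy's estimate for the second derivative at $0$ gives
\[
\|[L,[L,a]]\|\le8\sigma^{-d}.
\]

The spectrum of $L/N$ lies in $[-1,1]$. Fix smooth, compactly supported functions $f,g\ge0$ such that $f^2+g^2=1$ on $[-1,1]$, $f=0$ on $[-1,-\frac14]$, and $g=0$ on $[-\frac18,1]$. Let $F:=f(L/N)$ and $G:=g(L/N)$. Fourier inversion and the inequality $\|[e^{\sqrt{-1}tL},b]\|\le|t|\,\|[L,b]\|$ give $\|[F,b]\|\le CN^{-1}\|[L,b]\|$ for every operator $b$, and similarly for $G$. Since $[L,[F,a]]=[F,[L,a]]$, this estimate can be applied twice. Therefore
\begin{equation}
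\label{ims}
\|a-FaF-GaG\|=\tfrac12\left\|[F,[F,a]]+[G,[G,a]]\right\|\le CN^{-2}.
\end{equation}

On the range of $F$ we have $\varrho\ge e^{-N/4}-e^{-N}\ge\frac12e^{-N/4}$. Thus $Y:=R_x^*\varrho^{-1}F$ is well-defined, $R_xY=F$, and $\|Y\|^2\le2e^{N/4}$. Define $W_0:\cK\to\cK'\oplus\cK$ by $W_0\zeta:=R_yY\zeta\oplus G\zeta$. By \eqref{gram} and \eqref{ims},
\[
\|W_0^*(w(y)\oplus w(x))W_0-w(x)\|\le CN^{-2}.
\]
In particular, the empty word gives $\|W_0^*W_0-1\|\le CN^{-2}$.

Moreover $\|(1-F)\xi\|^2\le\|G\xi\|^2\le\|G\varrho G\|\le e^{-N/8}$. By \eqref{gram} for the empty word,
\[
\|R_yY\xi-\eta\|^2=\|R_y(Y\xi-e_\emptyset)\|^2\le\|F\xi-\xi\|^2+Ce^{-N/4}.
\]
Hence $\|W_0\xi-(\eta\oplus0)\|\le CN^{-2}$. As $N$ is large, $W':=W_0(W_0^*W_0)^{-1/2}$ is an isometry within $CN^{-2}$ of $W_0$. To finish, compose $W'$ with a unitary within $CN^{-2}$ of the identity that carries the unit vector $W'\xi$ to $\eta\oplus0$.
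\end{proof}

\begin{lem}
\label{first}
We have $\|P(x)\|\le\|P(y\oplus x)\|+CN^{-2}$.
\end{lem}
\begin{proof}
The maps $\Theta_i:\cB(\cK_i'\oplus\cK_i)\to\cB(\cK_i)$ given by $\Theta_i(b)=W_i^*bW_i$ are unital and completely positive, and they preserve the vector states. By Theorem 2.2 of \cite{BD}, there is a unital, completely positive map $\Theta$ between the reduced free products of these algebras such that
\[
\Theta(b_1\cdots b_k)=\Theta_{i_1}(b_1)\cdots\Theta_{i_k}(b_k)
\]
for every alternating product of centred elements. By Remarks \ref{concrete}, these reduced free products contain the free products of $y\oplus x$ and of $x$ isometrically.

Let $z$ be any scalar system, with states $\omega_i$. Repeated centring writes $P(z)$ as a linear combination of $1$ and of alternating products of elements $u(z)-\omega_i(u(z))1$, where each $u$ is a word of degree at most $d$ in one $S_i$. The coefficients are matrix-valued polynomials in the numbers $\omega_i(u(z))$, and the formula depends only on $P$. Apply $\Theta$ entrywise to the formula for $z=y\oplus x$ and compare the result with the formula for $z=x$. By Lemma \ref{dilate} and the second assumption, corresponding factors and coefficients differ by at most $CN^{-2}$. Hence $\|\Theta(P(y\oplus x))-P(x)\|\le CN^{-2}$. The result follows since $\Theta$ is completely contractive.
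\end{proof}

\begin{lem}
\label{second}
We have $\|P(y\oplus x)\|\le\|P(y)\|+C(\log(2K)/N)^2$.
\end{lem}
\begin{proof}
The Hilbert spaces $\cF_j$ of Construction \ref{construction} are the same for $y\oplus x$ as for $y$. Fix $j\in I$, let $\Omega\in\cF_j$ be the vacuum vector, and let $e:=\theta_{\Omega,\Omega}$. For $s\notin S_j$ let $k_s$ be the restriction of $y_s$ to $\cF_j\subseteq\cF$. For $s\in S_j$ let $k_s$ be the restriction of $y_s$ to $\cF_j\ominus\bC\Omega$, extended by $k_s\Omega=0$. Substitute
\[
s\mapsto k_s\otimes1\quad(s\notin S_j),\qquad s\mapsto k_s\otimes1+e\otimes s\quad(s\in S_j)
\]
into $P$. The result is a self-adjoint polynomial $Z_j$ in the letters $S_j$ of degree at most $d$, with coefficients in $\cB(\bC^n\otimes\cF_j)$ whose norms sum to at most $2^d|P|$. By \eqref{action}, $P(y\oplus x)$ acts on $\bC^n\otimes\cF_j\otimes(\fB_j\oplus\fA_j)$ as $Z_j(y)\oplus Z_j(x)$, and $\|Z_j(y)\|\le\|P(y)\|$. It remains to bound $Z_j(x)$.

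For a word $u$ let $k_u$ be the corresponding product of the $k_s$, and let
\[
\mathcal V:=\bC^n\otimes\operatorname{span}\{k_u\Omega\,\mid\,\deg u<d\}.
\]
Its dimension $\nu$ is at most $C$. Every non-constant term of $Z_j$ contains a factor $e$, so its coefficient is supported on both sides by $\mathcal V$. With respect to $\mathcal V\oplus\mathcal V^\perp$ we thus have
\[
Z_j=\begin{bmatrix}q_0&b\\b^*&c\end{bmatrix},
\]
where $b$ and $c$ are constant, $\|c\|\le\|P(y)\|$, and $q_0$ is a self-adjoint polynomial of size $\nu$ with $|q_0|\le C$.

Let $\Lambda:=|P|+1$, let $\|P(y)\|<\lambda\le\Lambda$, and form the Schur complement
\[
q:=\lambda-q_0-b(\lambda-c)^{-1}b^*.
\]
Since $\lambda-Z_j(y)\ge0$, we have $q(y)\ge0$. As $\lambda-q_0(y)\le2\Lambda$, both $q(y)$ and $b(\lambda-c)^{-1}b^*$ lie between $0$ and $2\Lambda$. Hence $p:=1-q/\Lambda$ satisfies $\|p(y)\|\le1$ and $|p|\le C$, uniformly in $\lambda$.

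Choose an integer $M\ge N/C$ with $dM\le N$ and $(2|p|+1)^M\le e^N$. Let $T_M$ be the Chebyshev polynomial of the first kind. Then $\|T_M(p(y))\|\le1$ and $|T_M(p)|\le e^N$. The first assumption, applied to each entry of $T_M(p)$, gives $\|T_M(p(x))\|\le\nu(K+1)$. Since $T_M(\cosh\tau)=\cosh(M\tau)$ and $N/\log(2K)$ is large,
\[
\|p(x)\|\le\cosh\left(\frac{\log(4\nu K)}{M}\right)\le1+\epsilon,\qquad\text{where }\epsilon:=C\left(\frac{\log(2K)}{N}\right)^2.
\]
Thus $q(x)+\Lambda\epsilon\ge0$, and the Schur complement criterion gives $Z_j(x)\le\lambda+\Lambda\epsilon$. Let $\lambda$ decrease to $\|P(y)\|$ and repeat the argument for $-P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
Combine Lemma \ref{first} and Lemma \ref{second}.
\end{proof}

\subsection{A Matching Lower Bound}

We will now show that Theorem \ref{scalar} has the correct order, already for the sum of two free self-adjoint elements.

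\begin{thm}
\label{sharp}
Let $I=\{1,2\}$, let $S_i$ consist of one self-adjoint letter $s_i$, and let $P:=s_1+s_2$. For all $N\ge2$ and $1\le K\le e^N$ there are scalar systems $x$ and $y$ such that $x$ is $(N,K,0)$-dominated by $y$ and
\[
\|P(x)\|\ge\|P(y)\|+\frac1{30}\left(\frac{\log(2K)}{N}\right)^2.
\]
When $K=1$, the two systems may be taken to have the same commutative algebras, the same elements, and faithful states.
\end{thm}

We require the following description of free convolution with a semicircle law, which is Corollary 3 of \cite{Bi}. For a probability measure $\mu$ on $\mathbb R$ and $\gamma>0$ let
\[
V(u):=\inf\left\{b\ge0\,\Big|\,\int\frac{d\mu(t)}{(u-t)^2+b^2}\le\frac1\gamma\right\},\qquad
\Psi(u):=u+\gamma\int\frac{(u-t)\,d\mu(t)}{(u-t)^2+V(u)^2}.
\]
Then $\Psi$ is an increasing homeomorphism of $\mathbb R$, and the free convolution of $\mu$ with the centred semicircle law of variance $\gamma$ has density $V(u)/(\pi\gamma)$ at $\Psi(u)$.

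\begin{lem}
\label{edge}
Suppose that $\mu$ is supported on $[-1,1]$ and dominates a measure with a continuous, strictly positive density on $(-1,1)$. Let $G_\mu(u):=\int(u-t)^{-1}d\mu(t)$. Then the right endpoint of the support of the above free convolution is $\inf_{u>1}(u+\gamma G_\mu(u))$.
\end{lem}
\begin{proof}
Notice that $V(u)>0$ if and only if $\gamma\int(u-t)^{-2}d\mu(t)>1$. This holds on $(-1,1)$, so $u_0:=\sup\{u\mid V(u)>0\}$ is at least $1$, and the endpoint is $\Psi(u_0)$. The function $u+\gamma G_\mu(u)$ decreases on $(1,u_0)$, and on $(u_0,\infty)$ it increases and equals $\Psi(u)$. Its infimum is therefore $\Psi(u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $(\log(2K))^2\le30\max\{\frac1{20},\frac14(\log K)^2\}$, it suffices to give an example with gap at least $1/(20N^2)$ for $K=1$ and an example with gap at least $(\log K)^2/(4N^2)$ for general $K$.

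For the first, let $\alpha_\pm$ be the image under $z\mapsto\operatorname{Re}z$ of the uniform probability measure on $\{z\mid z^{2N}=\pm1\}$. These measures are symmetric and have the same moments in all degrees less than $2N$. The Fourier expansion of the Poisson kernel gives, for $\tau>0$,
\[
G_{\alpha_+}(\cosh\tau)=\frac{\coth(N\tau)}{\sinh\tau},\qquad G_{\alpha_-}(\cosh\tau)=\frac{\tanh(N\tau)}{\sinh\tau}.
\]
Thus $G_{\alpha_-}(1)=N$. The rightmost atom of $\alpha_-$ is $\cos(\pi/(2N))\le1-N^{-2}$, so $\int(1-t)^{-2}d\alpha_-(t)\le N^3$. Let $\mu_0$ have density $\frac{15}{16}(1-t^2)^2$ on $[-1,1]$, so that $\int(1-t)^{-2}d\mu_0(t)=\frac52$, and let
\[
\mu_\pm:=(1-N^{-3})\mu_0+N^{-3}\alpha_\pm.
\]

In both systems let $s_1$ be the identity function in $C[-1,1]$, with state $\mu_+$ for $x$ and $\mu_-$ for $y$. In both let $s_2$ be a centred semicircular element of variance $\frac17$ in the C$^*$-algebra it generates. All the states are faithful. A local polynomial of degree at most $N$ has the same value in the two systems, so $x$ is $(N,1,0)$-dominated by $y$.

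Let $f_\pm(u):=u+\frac17G_{\mu_\pm}(u)$. The free product traces are faithful and the distributions are symmetric, so Lemma \ref{edge} gives $\|P(x)\|=\inf_{u>1}f_+(u)$ and $\|P(y)\|=\inf_{u>1}f_-(u)$. For $u>1$ we have $f_-'(u)\ge1-\frac17(\frac52+1)=\frac12$. Hence $\|P(y)\|=f_-(1)$ and
\[
f_+(\cosh\tau)-f_-(1)\ge\frac{\cosh\tau-1}{2}+\frac{2}{7N^3\sinh(2N\tau)\sinh\tau}.
\]
If $\tau\ge1/N$, the first term is at least $1/(4N^2)$. If $\tau\le1/N$, the second is at least $2/(7N^2\sinh(2)\sinh(1))$, which exceeds $1/(20N^2)$. This completes the first example.

For the second, let $\rho:=\cosh((\log K)/N)<2$. Let $s_1$ be the identity function in $C[-\rho/2,\rho/2]$ for $x$ and in $C[-1/2,1/2]$ for $y$. In both cases use the state given by Lebesgue measure on $[-1/2,1/2]$, and let $s_2$ be $0\in\bC$. The moments agree. By Bernstein's inequality, the supremum of a polynomial of degree at most $N$ on the larger interval is at most $(\rho+\sqrt{\rho^2-1})^N=K$ times its supremum on the smaller. Thus $x$ is $(N,K,0)$-dominated by $y$, while
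\[
\|P(x)\|-\|P(y)\|=\frac{\rho-1}{2}\ge\frac{(\log K)^2}{4N^2}.\qedhere
\]
\end{proof}

\section{Open Questions}

Two questions are left open by the above results.

\medskip
\noindent{\bf Question 1)} \textit{For fixed $P$ and $K$, can the factor $\log N$ be removed from Theorem \ref{main} for arbitrary amalgams?}
\medskip

By Theorem \ref{sharp}, this factor is the only possible loss in the dependence on $N$ and $K$. The proof of Theorem \ref{scalar} does not apply, because the operator $\varrho$ in Lemma \ref{dilate} need not commute with the left action of $\fD$.

\medskip
\noindent{\bf Question 2)} \textit{Can the constant $C_P$ in Theorem \ref{scalar} be taken to be an absolute multiple of $|P|d^2(\log(2n))^2$?}
\medskip

Theorem \ref{main} has this dependence on $P$, whereas several estimates in Section 4.1 grow at least exponentially with $d$.

\section{Acknowledgments and References}

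Several ingredients above come from earlier work. The correspondence $\cE$ is the one behind Theorem 4.8.2 of \cite{BO} and Section 2.3 of \cite{Sk}; see also \cite{DS}. The partial isometry $v$ is a variant of the Julg-Valette type operators used for K-theory in \cite{FG} and \cite{Has}, and the formula in Lemma \ref{derivation} is that of Voiculescu's liberation derivation \cite{Vo}. Estimates with a polynomial loss in the length originate with Haagerup \cite{Haa}. The idea of removing such a loss by passing to high powers, in order to prove Theorem \ref{known}(2), is Pisier's \cite{Pis}, and replacing powers by Chebyshev polynomials is a classical device. The identity in \eqref{ims} is the IMS localization formula (Section 3.1 of \cite{CFKS}), and Lemma \ref{dilate} is modelled on the use of quasicentral approximate units in \cite{Ar}.

\begingroup
\renewcommand{\section}[2]{}
\endgroup

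\end{document}
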